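\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{EMERGENT UNIVERSE IN STAROBINSKY MODEL WITH THE EXACT
BACK-REACTION OF PARTICLE PRODUCTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Starobinsky model has an emergent universe when it contains
massless scalar fields with non-conformal couplings $\xi_j>0$, whose
back-reaction is kept exactly. No tuning of the anomaly coefficients is
needed: it suffices that the $R^2$ coefficient $K_1$ be negative and large
enough in magnitude. The solution starts from flat space in the vacuum state,
and we follow it to its end. It approaches de Sitter space if the coefficient
$K_3$ exceeds $K_c=\frac{3}{8\pi^2}\sum_j(\xi_j-\frac16)^2$, undergoes a
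little rip if $K_3=K_c$, and ends in a big rip if $K_3<K_c$. The asymptotic
expansion law is found in each case.
\end{abstract}

\section{INTRODUCTION}

Ellis and Maartens [1], and Ellis, Murugan and Tsagas [2], studied closed
universes which are static in the infinite past and later inflate. Mukherjee,
Paul, Maharaj and Beesham [3] found a spatially flat example,
$a=a_0(\beta+e^{\alpha t})^{2/3}$, in the anomaly-driven model of Starobinsky
[4]. Their solution needs the relation $K_1=-2K_3/27$ between the two anomaly
coefficients. It also needs conformally invariant fields, so it creates no
particles. They estimated the production due to a small non-conformal coupling
on the fixed background, and left its effect on the expansion open.

For conformal fields the field equation is an ordinary differential equation,
whose phase portraits have been studied extensively [4,5]. For $\xi\ne1/6$ it
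depends on the whole past, and the highest derivative occurs inside the memory
integral. Existence, uniqueness and continuation theorems for semiclassical
cosmology were proved in [6,7,8], but they do not determine the late-time
behaviour. Gottschalk, Rothe and Siemssen classified the exact de Sitter
solutions [9], and studied numerically a local equation obtained by setting the
moments of the state to zero [10]. The stability of de Sitter space has been
treated to second order in $\xi-1/6$ and perturbatively in the Planck length
[11], and in linearised theory [12]. The linear instability of flat space goes
back to Horowitz [13]. For a massive field it was recently proved by Galanda et
al.\ [14], who interpret it as a sign of a transition to de Sitter space.

In this paper we solve the nonlinear problem for massless fields, from the
infinite past to the end of the expansion. We do not expand in $\xi-1/6$ or
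reduce the order of the equation. The relation between $K_1$ and $K_3$ is
replaced by inequalities, within which we find a necessary and sufficient
condition for the transition to de Sitter space. To our knowledge, this is the
first proof that a solution with non-conformal fields joins flat space to de
Sitter space, and also that the transition can fail.

\section{STAROBINSKY MODEL}

We take $8\pi G=1$ and the metric $a^2(-d\eta^2+d{\bf x}^2)$. Dots and primes
denote derivatives with respect to cosmic time $t$ and conformal time $\eta$.
We write $H=\dot a/a$, $\cH=aH$ and $U=a^2R=6a''/a$. For conformally invariant
fields in their vacuum the field equation is $3H^2=\rho_0$, where
\begin{equation}\label{rho0}
\rho_0=3K_3H^4-18K_1\,(2H\ddot H+6H^2\dot H-\dot H^2).
\end{equation}
This is equation (7) of [3]. The constant $K_3>0$ is fixed by the field
content, a real scalar contributing $1/(2880\pi^2)$, while $K_1$ is a
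renormalisation constant [15]. Now let some of the real massless scalars have
couplings $\xi_j=\frac16+\epsilon_j$ with $\epsilon_j\neq0$. They are still
counted in $K_3$. Define
\begin{equation}
K_c=\frac{3}{8\pi^2}\sum_j\epsilon_j^2 .
\end{equation}

Suppose that $a\to1$ as $\eta\to-\infty$, and that $U$ and all its derivatives
are $O(e^{\lambda\eta})$ for some $\lambda>0$. Consider one scalar, drop its
index and put $V=\epsilon U$. The state which is the Minkowski vacuum in the
past has the modes $a^{-1}(2k)^{-1/2}\psi_ke^{i{\bf k\cdot x}}$, with
$\psi_k''+(k^2+V)\psi_k=0$ and
\begin{equation}\label{jost}
\psi_k=e^{-ik\eta}m_k,\qquad
m_k(\eta)=1-\int_0^\infty\frac{e^{2iky}-1}{2ik}\,(Vm_k)(\eta-y)\,dy .
\end{equation}
The kernel is at most $\min(y,1/k)$ in modulus. Differentiating and applying
Gronwall's inequality inductively gives, on each half-line $\eta\le\eta_1$,
\begin{equation}\label{mb}
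|\partial_\eta^n(m_k-1)|\le C_n\,e^{\lambda\eta}/(1+k),\qquad n=0,1,2,\dots
\end{equation}
After multiplication by a test function, each mode therefore has a Fourier
transform which decays rapidly away from its own null momentum, uniformly in
$k$. So the wave front set of the two-point function has only positive
frequencies in one argument and negative frequencies in the other. This means
that the state is Hadamard [16].

With a renormalisation scale $\mu$ and the step function $\Theta$, set
\begin{align}
Q&=\frac1{4\pi^2a^2}\int_0^\infty\Big[k(|m_k|^2-1)
   +\frac{V}{2k}\Theta(k-\mu a)\Big]dk,\label{Q}\\
{\cal E}&=\frac1{8\pi^2}\int_0^\infty\Big[k|m_k'|^2
   -\frac{V^2}{4k}\Theta(k-\mu a)\Big]dk .
\end{align}
These are the subtracted expectation values of $\phi^2$ and of
$\frac12[\chi'^2+(\nabla\chi)^2]$, where $\chi=a\phi$. The Wronskian gives
$k(|m_k|^2-1)=\im(\bar m_km_k')$, and the mode equation gives
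$2ikm_k'=Vm_k+m_k''$. By (\ref{mb}), both integrands and their time derivatives
are then $O(e^{\lambda\eta}k^{-2})$ at large $k$. Thus $Q$ and ${\cal E}$ are
smooth and decay exponentially in the past, as do their derivatives. The
Friedmann equation becomes
\begin{equation}\label{fr}
3H^2=\rho\equiv\rho_0+\sum_j\Big[a^{-4}{\cal E}_j
+3\epsilon_j(H\dot Q_j+H^2Q_j)\Big].
\end{equation}

From $(|m_k'|^2)'=-V(|m_k|^2)'$ we get
${\cal E}'=-\frac12V(a^2Q)'-\cH V^2/(32\pi^2)$. The conservation law
$(a^4\rho)'=-a^4\cH T$ therefore holds with the trace
\begin{equation}\label{T}
T=\Box F+\frac{K_c}{12}R^2-12K_3H^2(H^2+\dot H),\qquad
F=-6K_1R+3\sum_j\epsilon_jQ_j .
\end{equation}
This is the standard point-splitting trace [8,15], with all finite $\Box R$
terms included in $K_1$. The trace fixes $\rho$ up to a multiple of $a^{-4}$,
and (\ref{fr}) is the choice which vanishes in the initial vacuum. Since
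\[
[a^4(\rho-3H^2)]'=-a^4\cH\,(T+R)
\]
and $\rho-3H^2\to0$ in the past, the equation $T=-R$ is equivalent to the full
semiclassical Einstein equation.

A change of $\mu$ leaves $\rho$ unchanged if $-6K_1-K_c\ln\mu$ is held fixed.
When $K_c>0$, there is thus exactly one $\mu$ for which
\begin{equation}
K_1<0,\qquad 2\mu=M\equiv(6|K_1|)^{-1/2}.
\end{equation}
We always use this $\mu$. When $K_c=0$ we assume $K_1<0$. The model then
depends on the $\xi_j$ and the two ratios
\begin{equation}
\kappa=\frac{K_3}{6|K_1|},\qquad g=\frac{K_c}{6|K_1|}.
\end{equation}
The solution of [3] has $g=0$ and $\kappa=9/4$.

\section{EMERGENT UNIVERSE}

Two known solutions indicate what to expect.

$\bullet$ Flat space solves (\ref{fr}). It has a growing linear perturbation
proportional to $e^{M\eta}$, as equation (\ref{main}) below shows.

$\bullet$ In de Sitter space with the Bunch--Davies state, which exists for
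$\xi_j>0$, $F$ is constant. By (\ref{T}), this is a solution exactly when
$H^{-2}=K_3-K_c$ (see [9]).

We seek a universe which leaves the first of these, in the form
\begin{equation}\label{past}
a=1+e^{M\eta}+O(e^{2M\eta}),\qquad\eta\to-\infty,
\end{equation}
where every derivative of the remainder is also $O(e^{2M\eta})$. The two unit
coefficients only fix the scale of ${\bf x}$ and the origin of time.

\medskip\noindent{\bf Theorem.} {\it Let $0<\xi_-<\xi_+$ and $\kappa_1>0$ be
arbitrary. There is $g_0>0$ such that the following holds whenever
\[
\xi_-\le\xi_j\le\xi_+,\qquad 0<\kappa\le\kappa_1,\qquad 0\le g\le g_0 .
\]
The semiclassical Einstein equation with the state (\ref{jost}) has exactly one
maximal solution of the form (\ref{past}). It is analytic and has $H>0$ at all
times. At its future end $a\to\infty$ and $\dot H/H^2\to0$. Moreover:

(i) If $K_3>K_c$, it exists for all $t$, and $H\to(K_3-K_c)^{-1/2}$
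exponentially fast as $t\to\infty$.

(ii) If $K_3=K_c$, it exists for all $t$, and
\[
H\sim\frac{t}{6K_c\ln t},\qquad t\to\infty .
\]

(iii) If $K_3<K_c$, it ends at a finite time $t_*$, and
\[
H\sim\frac{6K_c}{K_c-K_3}\;\frac{|\ln(t_*-t)|}{t_*-t},\qquad t\to t_* .
\]}

In cases (i) and (ii) we have $a>1$ for all real $t$, so the space-time is
causally geodesically complete.

For the proof we measure time in units of $1/M$, so that $\mu=\frac12$ and the
trace equation reads
\begin{equation}\label{tr}
\ddot F+3H\dot F=R+\frac g{12}R^2-12\kappa H^2(H^2+\dot H).
\end{equation}
We treat $g\in[0,1]$ and $\kappa\in[0,\kappa_1]$ as independent parameters.
All estimates will be uniform in $\xi_j\in[\xi_-,\xi_+]$ and in the number of
fields. By compactness it is enough to prove the conclusions for $(g,\kappa)$
near $(0,\kappa_0)$, for each $\kappa_0\in[0,\kappa_1]$. Steps 1--3 construct
the solution and carry it into an inflationary stage. Steps 4--6 control the
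memory term during that stage, and steps 7--8 determine its end.

\medskip
1) {\it The vacuum polarisation.} The part of $|m_k|^2$ linear in $V$ is
\[
p_k=-\frac1k\int_0^\infty\sin(2ky)\,V(\eta-y)\,dy .
\]
Inserting it in (\ref{Q}) and performing the $k$ integral gives
\begin{equation}\label{F}
a^2F=U+g\,\big(LU-U\ln a+P[U]\big).
\end{equation}
Here $P$ is the average over the fields, with weights proportional to
$\epsilon_j^2$, of
$\frac2\epsilon\int_0^\infty k(|m_k|^2-1-p_k)\,dk$. The operator $L$ is the
familiar logarithmic kernel [8,11,13]. For any $\ell>0$,
\begin{equation}\label{L}
Lb(\eta)=\int_0^\ell\frac{b(\eta)-b(\eta-y)}y\,dy
-\int_\ell^\infty\frac{b(\eta-y)}y\,dy-(\gamma+\ln\ell)\,b(\eta),
\end{equation}
where $\gamma$ is Euler's constant. It multiplies $e^{\lambda\eta}$ by
$\ln\lambda$.

It suffices to estimate $P$ for one field. The retarded Green function of the
mode equation is $G_k(\eta,s)=-k^{-1}\im[\psi_k(\eta)\bar\psi_k(s)]$. Varying
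the mode equation shows that the derivative of $P$ is
\begin{equation}\label{Pi}
\begin{split}
(dP[U]\,b)(\eta)&=\int_{-\infty}^\eta\Pi(\eta,s)\,b(s)\,ds,\\
\Pi(\eta,s)&=2\int_0^\infty\im\big[\psi_k(\eta)^2\bar\psi_k(s)^2
-e^{-2iky}\big]dk,
\end{split}
\end{equation}
where from now on $y=\eta-s$.

To justify this we bound the tail of the $k$ integral. Put
$\hat V_\eta(k)=\int_{-\infty}^\eta e^{2ik(\eta-s)}V(s)\,ds$, and take Lebesgue
norms on $(-\infty,\eta]$. The Neumann series of (\ref{jost}) gives
\[
m_k(\eta)^2\,\bar m_k(s)^2-1=\frac1{ik}\Big[\int_s^\eta V-\hat V_\eta(k)
+\hat V_s(-k)\Big]
+O\Big(\frac{\|V\|_{L^1}^2}{k^2}e^{4\|V\|_{L^1}/k}\Big).
\]
For the first term use $|\int_s^\eta V|\le y\|V\|_{L^\infty}$ and
$|\int_{k_0}^\infty e^{-2iky}dk/k|\le1/(k_0y)$. For the next two use the
Cauchy--Schwarz inequality and Plancherel's theorem. The contribution of
$k\ge k_0$ to $\Pi$ is then at most
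\begin{equation}\label{uv}
Ce^{4\|V\|_{L^1}/k_0}\left(\frac{\|V\|_{L^\infty}+\|V\|_{L^1}^2}{k_0}
+\frac{\|V\|_{L^2}}{\sqrt{k_0}}\right).
\end{equation}
No derivative of $V$ appears. The bound also holds for complex $V$, if complex
conjugation is everywhere replaced by $k\to-k$.

Let $\cC_\lambda$ be the space of continuous functions on $(-\infty,\eta_1]$
with finite norm $\|b\|_\lambda=\sup e^{-\lambda\eta}|b|$. With an upper cutoff
on $k$, $P$ is analytic on $\cC_\lambda$ and vanishes at $U=0$. By (\ref{uv}),
its derivative converges uniformly on bounded sets as the cutoff is removed.
Hence $P:\cC_\lambda\to\cC_{2\lambda}$ is analytic and (\ref{Pi}) holds. Taking
$k_0=1$, and using (\ref{mb}) with $n=0$ for $k\le1$, we obtain on bounded sets
\begin{equation}\label{Pipast}
|\Pi(\eta,s)|\le Ce^{\lambda\eta}.
\end{equation}

\medskip
2) {\it Existence and uniqueness.} Let $\partial^{-1}$ be integration from
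$-\infty$. Regard $a$ as the functional of $U$ defined by
$a=1+\frac16\partial^{-2}(Ua)$. Since $F$ and $F'$ vanish in the past,
(\ref{tr}) says that $F$ equals
\[
{\cal F}[U]=\partial^{-1}\Big\{a^{-2}\Big[\partial^{-1}\big(a^2U
+\tfrac g{12}U^2\big)-4\kappa\cH^3\Big]\Big\}.
\]
By (\ref{F}), the field equation is
\begin{equation}\label{main}
(1+gL-\partial^{-2})U=\cG[U]\equiv a^2{\cal F}[U]-\partial^{-2}U
+g\,(U\ln a-P[U]).
\end{equation}
The operator on the left annihilates $e^\eta$, and $\cG$ is at least quadratic
in $U$.

As in [8], we invert the logarithmic operator before iterating. Let
$\partial^{-p}$ be retarded convolution with $y^{p-1}/\Gamma(p)$, with
$\partial^0=1$, and put
\[
J=\int_0^\infty e^{-x}\,\partial^{-gx}\,dx,\qquad
S=\sum_{n\ge0}J^{n+1}\partial^{-2n}.
\]
These are convolutions with positive measures. For ${\rm Re}\,\lambda>1$ they
multiply $e^{\lambda\eta}$ by $(1+g\ln\lambda)^{-1}$ and
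$(1+g\ln\lambda-\lambda^{-2})^{-1}$ respectively. By positivity, the last number
is the norm of $S$ on $\cC_\lambda$ for $\lambda>1$. By the Laplace transform,
$S$ inverts the operator in (\ref{main}) on functions which lie in $\cC_2$ with
all their derivatives. A solution of the form (\ref{past}) therefore satisfies
\begin{equation}\label{fix}
U=\cT U\equiv Ae^\eta+S\cG[U],\qquad A=6 .
\end{equation}

Fix $\eta_1$ and a large number $B$, and truncate $\cG$ as follows. Replace
$U(\eta)$ by the nearest point of $[-Be^\eta,Be^\eta]$, and replace $a$ by
$\max(a,1/B)$ in denominators and logarithms. Then $a-1$ and $a'$ are
$O(e^\eta)$. If $U-\tilde U\in\cC_\lambda$ with $\lambda\ge1$, Gronwall's
inequality bounds $a-\tilde a$ and $a'-\tilde a'$ in $\cC_\lambda$ by
$C\lambda^{-1}\|U-\tilde U\|_\lambda$. Every term of $\cG[U]-\cG[\tilde U]$
contains a factor $O(e^\eta)$; for $P$ this follows from (\ref{Pipast}). In
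every term except $g(U-\tilde U)\ln a$, the difference $U-\tilde U$ is
integrated at least once. Consequently
\[
\|\cT U-\cT\tilde U\|_{\lambda+1}\le
\frac{C(g+1/\lambda)}{\frac34+g\ln(\lambda+1)}\|U-\tilde U\|_\lambda
\le\frac{C'}{\ln(\lambda+1)}\|U-\tilde U\|_\lambda ,
\]
with $C'$ independent of $\lambda$, $g$ and $\kappa$. The Lipschitz constant of
$\cT^n$ on $\cC_1$ is thus at most $\prod_{j=2}^{n+1}(C'e^{\eta_1}/\ln j)$, which
is summable in $n$. So the truncated map has a unique fixed point $U$, and for
every $\tilde U\in\cC_1$,
\begin{equation}\label{apost}
\|U-\tilde U\|_1\le C\|\cT\tilde U-\tilde U\|_1 .
\end{equation}

Since $U=Ae^\eta+O(e^{2\eta})$, the truncation is inactive at early times. All
the operators are retarded, so $U$ solves the true equation until the
truncation first acts. Increasing $B$ and $\eta_1$ gives a unique maximal
solution on an interval $(-\infty,\eta_*)$. If $\eta_*$ is finite, then
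$|U|+1/a$ is unbounded near $\eta_*$.

Now take $\eta_1<\eta_*$. The untruncated $\cG$ is analytic near the solution.
The operator $S\,d\cG$ obeys the same estimates, so $1-S\,d\cG$ is invertible
on $\cC_1$. By the implicit function theorem, $W=U-Ae^\eta$ and $\cG[U]$ are
analytic functions of $A$ with values in $\cC_2$. By uniqueness, multiplying
$A$ by $e^\tau$ translates the solution by $\tau$. Hence $U$ is analytic in
$\eta$, and all derivatives of $W$ and $\cG[U]$ lie in $\cC_2$. The fixed point
therefore solves (\ref{main}) and has the form (\ref{past}).

Finally, let $U_0=6e^\eta+W_0$ be the solution for the parameters
$(0,\kappa_0)$, and let $\eta_1$ lie in its interval of existence. For the
parameters $(g,\kappa)$ and large $B$,
\[
\cT U_0-U_0=S\big(\cG_{g,\kappa}[U_0]-\cG_{0,\kappa_0}[U_0]-gLW_0\big)
=O(g+|\kappa-\kappa_0|).
\]
By (\ref{apost}), the solution for nearby parameters exists up to $\eta_1$, and
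tends to $U_0$ in $\cC_1$ as $(g,\kappa)\to(0,\kappa_0)$. The bounds used in the
implicit function theorem are uniform, so Cauchy's estimates bound each
derivative of $U$ uniformly in $\cC_1$. By interpolation, the derivatives
converge as well.

\medskip
3) {\it The solution for $g=0$.} Here the solution obeys $3H^2=\rho_0$. As in
[3], put $H=\varphi^2$, which gives
\[
\ddot\varphi+3\varphi^2\dot\varphi=\tfrac14\varphi\,(1-\kappa_0\varphi^4).
\]
The energy
$I=\frac12\dot\varphi^2-\frac18\varphi^2+\frac{\kappa_0}{24}\varphi^6$ vanishes
at $t=-\infty$ and satisfies $\dot I=-3\varphi^2\dot\varphi^2$. It is therefore
negative and non-increasing. It follows that $|\dot\varphi|<\varphi/2$, that the
solution exists for all $t$, and that $\varphi$ stays away from zero after any
finite time.

If $\kappa_0>0$ the orbit is bounded. LaSalle's invariance principle gives
$H\to\kappa_0^{-1/2}$ and $\dot H,\ddot H\to0$.

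If $\kappa_0=0$, then $\dot\varphi$ stays positive, since $\ddot\varphi>0$
wherever $\dot\varphi=0$. There is no equilibrium with $\varphi>0$, so
$H\to\infty$. Let a subscript $N$ denote the derivative with respect to
$N=\ln a$. Then $z=\dot H$ satisfies $0<z<H$ and $2z_N=1-6z+z^2/H^2$. Hence
$z<\frac13$, and so $z\to\frac16$ and $z_N\to0$. Thus
\begin{equation}\label{slow}
\dot H\to\tfrac16,\qquad \dot R/H=6z_N+24z\to4\qquad(\kappa_0=0).
\end{equation}

We now fix a large $N_0$, to be specified in steps 7 and 8. For $(g,\kappa)$
close to $(0,\kappa_0)$, step 2 shows that the solution exists beyond
$N=N_0+1$. Up to that time it is close to the one just described, together with
its derivatives. It also has $H>0$ there, because $e^{-\eta}a'$ converges
uniformly and its limit is bounded below by a positive constant. Let $\eta_0$
be the time at which $N=N_0$. From now on, constants $C$ may depend on $N_0$ and
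$\kappa_0$, but not on $g$, $\kappa$ or the time.

\medskip
4) {\it The memory during inflation.} Put $u=\dot H/H^2$ and
$h(s)=\cH(\max(s,\eta_0))$. We claim that there are $u_0\in(0,\frac14)$ and
$q\in(\frac12,1)$, depending only on $\xi_\pm$, such that $|u|\le u_0$ on
$[\eta_0,\eta]$ implies
\begin{equation}\label{mem}
|\Pi(\eta,s)|\le C\,h(\eta)^{2q}\,h(s)^{1-2q}\qquad\hbox{for all }s\le\eta .
\end{equation}

On $[\eta_0,\eta]$ we have $\cH'=(1+u)\cH^2\ge\frac12\cH^2$ and
$U=6(2+u)\cH^2$. Hence $\|V\|_{L^1}\le Ch$, $\|V\|_{L^2}^2\le Ch^3$ and
$\|V\|_{L^\infty}\le Ch^2$. By (\ref{uv}), the modes $k\ge h(\eta)$ contribute at
most $Ch(\eta)$ to $\Pi$. So does the term $e^{-2iky}$ for $k\le h(\eta)$. Both
contributions obey (\ref{mem}).

For the remaining modes, $\phi=\psi/a$ satisfies
\[
\phi_{NN}+(3+u)\phi_N+\big[k^2/\cH^2+6\xi(2+u)\big]\phi=0 .
\]
Since $\xi\ge\xi_->0$, the fundamental matrix of
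$\phi_{NN}+3\phi_N+12\xi\phi=0$ is $O(e^{-2cN})$ for some $c\in(0,\frac14]$,
uniformly in $\xi\in[\xi_-,\xi_+]$. Once $\cH\ge k$, the integral of
$k^2/\cH^2$ over $N$ is at most 1. If $u_0<c$ is small enough, Gronwall's
inequality shows that $|\phi|+|\phi_N|$ then decays at least like $e^{-cN}$. Set
$q=(1-c)/(1-u_0)$. For $s\ge\eta_0$ and $k\le h(s)$, the quantity
$|\psi|+|\psi'|/\cH$ thus grows between $s$ and $\eta$ by a factor of at most
$C[h(\eta)/h(s)]^q$, for every solution $\psi$ of the mode equation.

By (\ref{jost}), $|\psi_k|+|\psi_k'|/\max(k,h)\le C$ while $k\ge h$, and also
for all $k$ up to the time $\eta_0$. We conclude that
\begin{align*}
|\psi_k(s)|&\le C\max\Big\{1,\frac{h(s)}{\max(k,h(\eta_0))}\Big\}^q,\\
|G_k(\eta,s)|&\le\frac C{h(s)}\Big[\frac{h(\eta)}{h(s)}\Big]^q
\qquad(s\ge\eta_0,\ k\le h(s)).
\end{align*}
The term $\im[\psi_k(\eta)^2\bar\psi_k(s)^2]$ is bounded both by
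$|\psi_k(\eta)\psi_k(s)|^2$ and by $2k|G_k\,\psi_k(\eta)\psi_k(s)|$. It is
therefore at most
\[
\begin{array}{ll}
C[h(\eta)/k]^{2q}&\hbox{if }h(s)\le k\le h(\eta),\\[2pt]
Ch(\eta)^{2q}h(s)^{-1}k^{1-2q}&\hbox{if }k\le h(s),\ s\ge\eta_0,\\[2pt]
C[h(\eta)/h(s)]^{2q}&\hbox{if }k\le h(s),\ s\le\eta_0 .
\end{array}
\]
Since $\frac12<q<1$, integration over $k$ proves (\ref{mem}).

\medskip
5) {\it A scaling identity.} Introduce
\[
\Delta=\kappa-g,\quad\sigma=H^{-2}-\Delta,\quad v=\frac{\dot R}{H^3},\quad
f=\frac{\dot F}{H^3},\quad\Lambda=1+g\ln H .
\]
The definitions and (\ref{tr}) give the exact equations
\begin{equation}\label{sys}
\begin{split}
\sigma_N&=-2H^{-2}u,\\
u_N&=-4u-2u^2+v/6,\\
f_N&=-3(1+u)f+12\sigma+6(\sigma-\Delta)u+3gu^2 .
\end{split}
\end{equation}
To close the system we need a relation between $f$ and $v$. Its error must
vanish in de Sitter space, for otherwise it would hide the sign of $\Delta$.

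Fix $\eta$, and write $\cH=\cH(\eta)$ and $\cH_s=\cH(s)$. Consider the affine
map $\vartheta_\tau(s)=s+\tau(1+\cH y)$, of slope $r=1-\tau\cH$, and put
$U_\tau=r^2\,U\circ\vartheta_\tau$. This is a differentiable curve in
$\cC_{1/2}$, whose derivative at $\tau=0$ is
\[
Z(s)=(1+\cH y)\,U'(s)-2\cH\,U(s).
\]
Since $m_k[U_\tau]=m_{k/r}[U]\circ\vartheta_\tau$, we have
\[
LU_\tau+P[U_\tau]=r^2\,(LU+P[U]+U\ln r)\circ\vartheta_\tau .
\]
Differentiating at $\tau=0$ gives, at the time $\eta$,
\[
LZ+dP[U]Z=(\partial_\eta-2\cH)(LU+P[U])-\cH U .
\]
Now apply $\partial_\eta-2\cH$ to (\ref{F}). The terms $g\cH U$ cancel, and with
$\zeta=Z/\cH^3$, for which $\zeta(\eta)=v$, we obtain
\begin{equation}\label{ward}
f=(1-g\ln a)\,v+g\,L\zeta(\eta)+g\int_{-\infty}^\eta\Pi(\eta,s)\,\zeta(s)\,ds .
\end{equation}
In particular, $f-v=O(g)$ on $[N_0,N_0+1]$. Using $(1/\cH)'=-(1+u)$ one finds
\begin{equation}\label{zeta}
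\zeta(s)=(1+\cH y)\frac{\cH_s^3}{\cH^3}\,v(s)
-12\,(2+u(s))\frac{\cH_s^3}{\cH^2}\int_s^\eta u\,ds' ,
\end{equation}
which does vanish in de Sitter space.

Suppose that $N\ge N_0+1$ and that $|u|\le u_0$ on $[N_0,N]$. For $s\ge\eta_0$ we
have $N-N(s)\le\cH y$ and $y/2\le\cH_s^{-1}-\cH^{-1}\le3y/2$. In particular the
interval $y\le1/\cH$ lies after $\eta_0$, and $\eta-\eta_0\le C$. Therefore
\begin{align*}
|\zeta(s)-v(s)|&\le C\,\cH y\,\sup_{[s,\eta]}(|u|+|v|)&&(y\le1/\cH),\\
|\zeta(s)|&\le C(\cH_s/\cH)^2\sup_{[s,\eta]}(|u|+|v|)&&(s\ge\eta_0),\\
|\zeta(s)|&\le C\cH^{-2}(1+|s|)\,e^s&&(s\le\eta_0).
\end{align*}
The first two bounds come from (\ref{zeta}), and the third from the definition
of $Z$. Using (\ref{L}) with $\ell=1/\cH$, we write (\ref{ward}) as
\begin{equation}\label{loc}
f=\Lambda v+g\,Dv+gE,\qquad
Db(\eta)=\int_0^{1/\cH}\frac{b(\eta)-b(\eta-y)}y\,dy .
\end{equation}

The term $E$ consists of $-\gamma v$, $D(\zeta-v)$, the part $y\ge1/\cH$ of
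$L\zeta$, and the integral of $\Pi\zeta$. The first two are at most
$C\sup_{[N-1,N]}(|u|+|v|)$. The kernel $1/y\le\cH$ of the third obeys
(\ref{mem}), like $\Pi$. Put $\theta=(1-q)/4$ and $n=N(s)$, so that
$ds=dn/\cH_s$. In the last two terms, times $s\ge\eta_0$ then carry the weight
\[
C(\cH_s/\cH)^{2-2q}\,dn\le Ce^{-4\theta(N-n)}\,dn,
\]
while times $s\le\eta_0$ contribute at most $C\cH^{2q-2}$. Hence
\begin{equation}\label{E}
|E(N)|\le C\sup_{N_0\le n\le N}e^{-3\theta(N-n)}(|u|+|v|)(n)
+Ce^{-3\theta(N-N_0)} .
\end{equation}

\medskip
6) {\it A maximum principle.} The operator $D$ is unbounded, so $gDv$ cannot be
estimated as a small term. We use instead the positivity of its kernel, as is
usual for fractional derivatives.

Let $\omega>0$ satisfy $|\omega_N|\le\theta\omega$ and $\omega(N_0)\ge1/C_1$.
Suppose that on $[N_0,N_1]$
\begin{equation}\label{hyp}
|u|\le u_0,\quad|\sigma|\le1,\quad\Lambda\ge\tfrac12,\quad
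|\sigma|+|f|+\Lambda(|u|+|v|)\le C_1\omega .
\end{equation}
We claim that, for $g\le\theta$,
\begin{equation}\label{slave}
|f-\Lambda v|\le C_2\,g\,\omega/\Lambda\qquad\hbox{on }[N_0,N_1],
\end{equation}
where $C_2$ depends on $C_1$ and $N_0$, but not on $g$, $\kappa$ or $N_1$.

Since $\Lambda_N=gu$, the logarithmic derivatives of $\omega/\Lambda$ and of
$\Omega=\omega/\Lambda^2$ are at most $2\theta$ and $3\theta$ in modulus. Thus
(\ref{E}) gives $|E|\le C\omega/\Lambda$. The last equation of (\ref{sys}) gives
$|(f/\Lambda)_N|\le C\omega/\Lambda$. Also $|Db|\le\sup_{[N-1,N]}|b_N|$ for any
$b$. For $N\ge N_0+1$, the function $w=v-f/\Lambda$ therefore satisfies
\[
|\Lambda w+gDw|=g\,|E+D(f/\Lambda)|\le Cg\,\omega/\Lambda .
\]

Consider a point of $[N_0,N_1]$ where $|w|/\Omega$ is largest. If it lies in
$[N_0,N_0+1]$, this maximum is $O(g)$ by the remark after (\ref{ward}).
Otherwise, suppose for definiteness that $w\ge0$ there. Then
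$w(\eta-y)\le w(\eta)e^{3\theta\cH y}$ for $y\le1/\cH$. Since $\theta<\frac18$,
\[
Dw\ge-w\int_0^1\frac{e^{3\theta x}-1}{x}\,dx\ge-w .
\]
Hence $(\Lambda-g)w\le Cg\omega/\Lambda$, so $w\le Cg\Omega$ at that point. This
proves (\ref{slave}).

Note also that, while $|u|\le u_0$, the function $U=6(2+u)\cH^2$ is bounded on
bounded intervals of $N$. By step 2, the solution then cannot end at a finite
$N$.

\medskip
7) {\it The future for $\kappa_0>0$.} For $x=(\sigma,u,f)$, the system
(\ref{sys}) reads
\[
x_N={\cal A}x+{\cal R},\qquad
{\cal A}=\begin{pmatrix}0&-2\kappa_0&0\\0&-4&1/6\\12&-6\kappa_0&-3\end{pmatrix},
\]
where $|{\cal R}|\le c_1(|x|+|\Delta-\kappa_0|)\,|x|+|v-f|$ with a numerical
constant $c_1$. The characteristic polynomial of ${\cal A}$ is
$(\lambda+4)(\lambda^2+3\lambda+\kappa_0)$. So
$\|e^{{\cal A}N}\|\le C_0e^{-2\nu N}$ for $N\ge0$, with some $C_0\ge1$ and
$0<\nu\le\theta$.

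Choose $\omega_0>0$ with
\[
2C_0\omega_0\le\min(u_0,\kappa_0/4),\qquad 4c_1C_0^2\,\omega_0\le\nu/4 .
\]
By step 3 we can then choose $N_0$ so that $|x(N_0)|<\omega_0$ and
$|v(N_0)|<\omega_0$ for all $(g,\kappa)$ near $(0,\kappa_0)$. Put
$\omega=\omega_0e^{-\nu(N-N_0)}$, and consider an interval $[N_0,N_1]$ on which
\[
|x|\le2C_0\omega,\qquad|v|\le4C_0\omega .
\]
There $H^{-2}\in[\kappa_0/2,2\kappa_0]$, so $\Lambda=1+O(g)$ and (\ref{hyp})
holds. By (\ref{slave}), $|v-f|\le Cg\omega$. For $g$ and $|\kappa-\kappa_0|$
small enough we get $|{\cal R}|\le\nu\omega/2$. Variation of constants gives
$|x|\le\frac32C_0\omega$, and then $|v|\le2C_0\omega$. Both assumed bounds are
strictly improved, so they hold for all $N\ge N_0$.

Thus $H\to\Delta^{-1/2}$ and $u\to0$ exponentially in $N$, and hence in $t$.
Since $\Delta>0$ near $(0,\kappa_0)$, this is case (i).

\medskip
8) {\it The future for $\kappa_0=0$.} Now $\Delta$ can have either sign. Put
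$X=f/\sigma$ and $Y=\Lambda u/\sigma$, and consider the conditions
\begin{equation}\label{box}
\sigma>0,\qquad|X-4|\le\tfrac12,\qquad|Y-\tfrac16|\le\tfrac1{12},\qquad
|\Lambda v/\sigma-4|\le1 .
\end{equation}
For $g=\kappa=0$ we have $X=\Lambda v/\sigma=\dot R/H$ and $Y=\dot H$. By
(\ref{slow}), we can choose $N_0$ so that $H(N_0)$ is as large as we wish and
(\ref{box}) holds strictly at $N_0$ for all small $(g,\kappa)$.

While (\ref{box}) holds, $H$ increases, $\Lambda\ge1$ and
$0<u\le\sigma/(4\Lambda)$. Also $\sigma\le H^{-2}+|\Delta|$ and
\begin{equation}\label{sig}
\sigma_N/\sigma=-2H^{-2}Y/\Lambda .
\end{equation}
So $\sigma$ cannot vanish at a finite $N$, and (\ref{hyp}) holds with
$\omega=\sigma$. Equations (\ref{sys}) become
\begin{align*}
X_N+3(X-4)&=-3uX+\big[6(\sigma-\Delta)+3gu+2H^{-2}X\big]\,Y/\Lambda,\\
Y_N+4Y-\frac X6&=-2uY+\big[gu+2H^{-2}Y\big]\,Y/\Lambda
+\frac{\Lambda v-f}{6\sigma}.
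\end{align*}
By (\ref{slave}), both right-hand sides are bounded by
\begin{equation}\label{err}
c_2\,\big[H^{-2}+|\Delta|+(1+C_2)\,g\big]/\Lambda,
\end{equation}
where $c_2$ is a numerical constant. We make this less than $\frac18$ by
choosing first $N_0$ large and then $g$ and $\kappa$ small. Then $X$ and $Y$ move
strictly inwards at the ends of their intervals in (\ref{box}). For $Y$, the
restoring term there is $\frac13$, and it exceeds $\frac1{12}+\frac18$.
Moreover $|\Lambda v/\sigma-X|\le C_2g<\frac12$ for small $g$. So (\ref{box})
holds for all $N\ge N_0$, and
\begin{equation}\label{Hdot}
\dot H=Y\,\frac{1-\Delta H^2}{1+g\ln H},\qquad\tfrac1{12}\le Y\le\tfrac14 .
\end{equation}

If $\Delta>0$, then $H^{-2}>\Delta$ and $\Lambda$ is bounded. By (\ref{sig}),
$\sigma$ and $u$ decay exponentially. This is case (i).

If $\Delta\le0$, then $g\ge\kappa>0$. By (\ref{Hdot}), $H_N=\dot H/H$ has a
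positive lower bound as long as $H$ is bounded. Hence $H$ and $\Lambda$ tend to
infinity with $N$. So $u$ and the bound (\ref{err}) tend to zero, and the
equations for $X$ and $Y$ give $X\to4$ and $Y\to\frac16$.

For $\Delta=0$, $\dot H$ is bounded, so $t\to\infty$, and
\[
\frac d{dt}(H\ln H)\to\frac1{6g},\qquad\hbox{whence}\quad
H\sim\frac t{6g\ln t}.
\]
For $\Delta<0$ we have $\frac d{dt}(H^{-1}\ln H)\to-|\Delta|/(6g)$. The positive
quantity $H^{-1}\ln H$ therefore reaches zero at a finite time $t_*$, and
\[
H\sim\frac{6g}{|\Delta|}\;\frac{|\ln(t_*-t)|}{t_*-t}.
\]
Restoring the units, with $g=K_cM^2$ and $\Delta=(K_3-K_c)M^2$, gives (ii) and
(iii). This completes the proof.

\section{DISCUSSION}

The emergent universe of [3] belongs to an open set of models in which particles
are created and act back on the metric. Two regimes covered by the theorem are
worth noting.

In the first, $K_1/K_3$ is any fixed negative number, for example $-2/27$, and
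the $\epsilon_j$ are small. This is the situation for which particle production
was estimated in [3]. The universe remains geodesically complete, and its final
Hubble rate rises from $K_3^{-1/2}$ to $(K_3-K_c)^{-1/2}$. Since
$\dot H/H^2\to0$, the created particles do not end inflation. The hot big bang
stage anticipated in [3] thus needs physics beyond free massless fields.

In the second, the field content and the couplings $\xi_j>0$ are arbitrary and
$|K_1|$ is large. This is the modified Starobinsky model [17], with the sign of
$K_1$ used in [3]. All three futures then occur. For example, if the only fields
are scalars with a common $\xi>0$, then $K_c/K_3=1080\,(\xi-\frac16)^2$, and the
universe tends to de Sitter space if and only if
\[
|\xi-\tfrac16|<1/\sqrt{1080}.
\]
The inequality $K_3>K_c$ was known as the condition for an exact de Sitter
solution to exist [9]. The theorem shows that this solution is then reached from
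flat space, and it determines what happens otherwise. The little rip and the big
rip [18] arise here without a phantom fluid.

The result has limits. We have not computed $g_0$, and we make no claim for
large $g$, for massive fields, or for $\xi_j\le0$, where the decay used in step 4
fails. Inhomogeneous and anisotropic perturbations have not been considered.
Finally, the theorem concerns the semiclassical equation itself. In cases (ii)
and (iii) it shows that the curvature eventually exceeds any bound on the
validity of that equation. Within the range considered, $K_3>K_c$ is therefore
necessary for the emergent universe to avoid a quantum gravity regime.

\end{document}
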